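\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\we}{w_\eps}
\newcommand{\he}{h_\eps}
\newcommand{\be}{b_\eps}

\begin{document}
\title{A short proof of large-data generalized solvability in a
chemotaxis-consumption system with tensor-valued sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
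\maketitle

\begin{abstract}
\noindent
We study the no-flux problem for
\[
  \left\{\begin{array}{l}
  u_t=\Delta u-\nabla\cdot\big(uS(x,u,v)\nabla v\big),\\[1mm]
  v_t=\Delta v-uf(v)
  \end{array}\right. \qquad\qquad(\star)
\]
in a smoothly bounded domain $\Omega\subset\R^n$, $n\ge1$, where $S$ is matrix-valued.
Winkler proved in 2015 that $(\star)$ has global generalized solutions for initial data of
any size. We give a short proof of this theorem, with the same hypotheses, solution concept
and approximating problems.

One differential inequality for $\io(\|v_0\|_{L^\infty(\Omega)}+1-v)\ln(u+1)$ controls both
$\nabla\ln(u+1)$ and the consumption term. Strong $L^2$ convergence of the approximate
signal gradients, the longest step of the original proof, follows in one line on subtracting
two approximate equations. No energy inequality for the limit, regularization in time or
weak compactness in $L^1$ is needed.
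\end{abstract}

\section{Introduction}

\head{Signal consumption and tensor-valued taxis.}
The subject of this note is the problem
\begin{equation}\label{0}
  \left\{\begin{array}{ll}
  u_t=\Delta u-\nabla\cdot\big(uS(x,u,v)\nabla v\big), & x\in\Omega,\ t>0,\\[1mm]
  v_t=\Delta v-uf(v), & x\in\Omega,\ t>0,\\[1mm]
  \big(\nabla u-uS(x,u,v)\nabla v\big)\cdot\nu=\nabla v\cdot\nu=0,\quad & x\in\pO,\ t>0,\\[1mm]
  u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
  \end{array}\right.
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain with smooth boundary and outer unit normal
$\nu$. It describes cells of density $u$ that consume a chemical of concentration $v$ and
drift in response to its gradient. Since $S$ is a matrix, the drift may have a rotational
component, as in models for bacteria swimming near a surface (\cite{XO}).

\head{Known results.}
If $S$ is the unit matrix and $f(v)=v$, then (\ref{0}) has an energy functional. This
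underlies the results on global existence and eventual smoothness in \cite{TW}, and also the
recent preprint \cite{SWY} on global classical solutions in all dimensions. For general $S$
this structure is lost. Bounded classical solutions in convex planar domains were obtained
for small $\|v_0\|_{L^\infty(\Omega)}$ in \cite{LSWX}. Winkler \cite{W15} then treated
arbitrary data in arbitrary dimensions, by means of a solution concept in which the first
equation is replaced by a supersolution property together with an upper bound for the mass.
Later developments are surveyed in \cite{LW}.

\head{The difficulty: Strong convergence of the signal gradient.}
For approximate solutions $(\ue,\ve)$, the supersolution property contains a product of
$\nabla\ln(\ue+1)$ and $\nabla\ve$. The basic estimates bound each factor only in $L^2$, so
one of them has to be shown to converge strongly. In \cite[Section~8]{W15} this is done by
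identifying the limit $v$ as a weak solution, deriving an energy inequality for it through
Steklov averages and three successive limit passages, and comparing norms. An alternative
is to invoke a general theorem of Fuest \cite[Theorem~1.1]{F1} on heat equations whose
sources converge weakly in $L^1$; the work then lies in the proof of that theorem. Our aim is
to show that neither is necessary.

\head{Main result.}
As in \cite{W15}, we assume that
\begin{equation}\label{f}
  f\in C^1([0,\infty)),\qquad f\ge0,\qquad f(0)=0,
\end{equation}
and that, with some nondecreasing function $S_0$ on $[0,\infty)$,
\begin{equation}\label{S}
  S\in C^2(\bO\times[0,\infty)^2;\R^{n\times n}),\qquad
  |S(x,u,v)|\le S_0(v)\quad\mbox{on }\bO\times[0,\infty)^2 .
\end{equation}
We prove the following statement, which is \cite[Theorem~1.1]{W15}.

\begin{theo}\label{main}
  Let $n\ge1$, let $\Omega\subset\R^n$ be a smoothly bounded domain, and assume (\ref{f})
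  and (\ref{S}). If $u_0\in C^0(\bO)$ and $v_0\in W^{1,\infty}(\Omega)$ are nonnegative,
  then (\ref{0}) has a global generalized solution $(u,v)$ according to
  Definition~\ref{def}. Moreover, there are $\eps_j\searrow0$ and global classical solutions
  $(u_{\eps_j},v_{\eps_j})$ of the regularized problems (\ref{0eps}) which converge to
  $(u,v)$ a.e.~in $\Omega\times(0,\infty)$.
\end{theo}

\head{Key steps of the proof.}
Write $M:=\|v_0\|_{L^\infty(\Omega)}$, $\we:=\ln(\ue+1)$ and $\he:=\ue f(\ve)$. We first
differentiate
\[
  \io(M+1-\ve)\,\we .
\]
The weight is at least $1$ and is increased by consumption, so diffusion and consumption
contribute with the same sign. One computation therefore bounds $\nabla\we$ in $L^2$ and
$\we\he$ in $L^1$ (Lemma~\ref{est}). The Aubin--Lions lemma and Vitali's theorem then give a
sequence along which $(\ue,\ve)$ converges a.e.~and $\he$ converges strongly in $L^1$
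(Lemma~\ref{comp}). Finally, the difference of two approximate signals vanishes initially
and is bounded by $M$, whence
\begin{equation}\label{key}
  \int_0^T\!\!\io|\nabla\ve-\nabla v_{\eps'}|^2\le M\int_0^T\!\!\io|\he-h_{\eps'}| .
\end{equation}
Thus the gradients form a Cauchy sequence (Lemma~\ref{grad}). The inequality (\ref{key})
involves classical solutions only. It replaces all of \cite[Section~8]{W15} and the lemmata
on Steklov averages used there.

The solution concept, the regularization, the bounds in Lemma~\ref{est} and the final
semicontinuity argument are due to Winkler \cite{W15}. Our functional is a linear
combination of $\io\we$ and $\io\ve\we$, which he estimates one after the other; see also
\cite{F2} for a relative of the latter. Subtracting two approximate equations is a classical
device for parabolic problems with $L^1$ data, where it is combined with truncations (see
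e.g.~\cite{BM}), and its $L^1$ version appears in \cite[Lemma~3.1]{F1}. In another setting, a
direct proof of gradient convergence is given in \cite[Lemma~4.5]{W20}
(cf.~\cite[Remark~1.4]{F1}). What we contribute is the reduction of Theorem~\ref{main} to the
three short lemmata above. No result of \cite{W15} is used. In particular, the routine
construction of the approximate solutions, which is only sketched there, is carried out in
the appendix.

\section{The solution concept}

From now on the hypotheses of Theorem~\ref{main} are in force, and $Q_T:=\Omega\times(0,T)$.
The following collects Definitions~2.1--2.3 of \cite{W15}.

\begin{defi}\label{def}
  A pair of nonnegative functions
  \[
    u\in L^\infty((0,\infty);L^1(\Omega)),\qquad
    v\in L^\infty_{loc}(\bO\times[0,\infty))\cap L^2_{loc}([0,\infty);W^{1,2}(\Omega))
  \]
  is a {\em global generalized solution} of (\ref{0}) if it has the following properties.
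  \begin{itemize}
  \item[(i)] $\io u(\cdot,t)\le\io u_0$ for a.e.~$t>0$.
  \item[(ii)] Whenever
  $\varphi\in L^\infty(\Omega\times(0,\infty))\cap L^2((0,\infty);W^{1,2}(\Omega))$ is
  compactly supported in $\bO\times[0,\infty)$ and
  $\varphi_t\in L^2(\Omega\times(0,\infty))$, we have
  \begin{equation}\label{dv}
    \iio v\varphi_t+\io v_0\varphi(\cdot,0)=\iio\nabla v\cdot\nabla\varphi+\iio uf(v)\varphi .
  \end{equation}
  \item[(iii)] There is $\phi\in C^2([0,\infty))$ with $\phi'>0$ such that
  \begin{equation}\label{dreg}
    \phi(u),\ \phi''(u)|\nabla u|^2\in L^1_{loc}(\bO\times[0,\infty)),\qquad
    u\phi'(u),\ u\phi''(u)\nabla u\in L^2_{loc}(\bO\times[0,\infty)),
  \end{equation}
  and such that all nonnegative $\varphi\in C_0^\infty(\bO\times[0,\infty))$ with
  $\nabla\varphi\cdot\nu=0$ on $\pO\times(0,\infty)$ satisfy
  \begin{align}
    -\iio\phi(u)\varphi_t-\io\phi(u_0)\varphi(\cdot,0)
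    \ge{}&\iio\phi(u)\Delta\varphi-\iio\phi''(u)|\nabla u|^2\varphi\nonumber\\
    &+\iio u\phi''(u)\nabla u\cdot\big(S(x,u,v)\nabla v\big)\varphi\nonumber\\
    &+\iio u\phi'(u)\big(S(x,u,v)\nabla v\big)\cdot\nabla\varphi .\label{du}
  \end{align}
  \end{itemize}
\end{defi}

\noindent{\bf Remark.}\quad
We shall take $\phi(s)=\ln(s+1)$ and show that $w:=\ln(u+1)$ lies in
$L^2_{loc}([0,\infty);W^{1,2}(\Omega))$. As in \cite{W15}, $\nabla u$ then stands for
$(u+1)\nabla w$, so that
\[
  \phi''(u)|\nabla u|^2=-|\nabla w|^2,\qquad u\phi'(u)=\frac{u}{u+1},\qquad
  u\phi''(u)\nabla u=-\frac{u}{u+1}\nabla w .
\]
Hence (\ref{dreg}) is automatic. Since $\io w\Delta\varphi=-\io\nabla w\cdot\nabla\varphi$,
with $b:=\frac{u}{u+1}S(x,u,v)\nabla v$ the inequality (\ref{du}) becomes
\begin{equation}\label{dw}
  -\iio w\varphi_t-\io\ln(u_0+1)\varphi(\cdot,0)
  \ge\iio(\nabla w-b)\cdot(\varphi\nabla w-\nabla\varphi).
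\end{equation}

\section{The regularized problems}

For $\eps\in(0,1)$ let $\rho_\eps\in C_0^\infty(\Omega)$ and
$\chi_\eps\in C_0^\infty([0,\infty))$ be any functions with values in $[0,1]$ that increase
pointwise to $1$ as $\eps\searrow0$. With $S_\eps(x,u,v):=\rho_\eps(x)\chi_\eps(u)S(x,u,v)$,
the approximating problems of \cite{W15} read
\begin{equation}\label{0eps}
  \left\{\begin{array}{ll}
  u_{\eps t}=\Delta\ue-\nabla\cdot\big(\ue S_\eps(x,\ue,\ve)\nabla\ve\big),\quad
    & x\in\Omega,\ t>0,\\[1mm]
  v_{\eps t}=\Delta\ve-\ue f(\ve), & x\in\Omega,\ t>0,\\[1mm]
  \nabla\ue\cdot\nu=\nabla\ve\cdot\nu=0, & x\in\pO,\ t>0,\\[1mm]
  \ue(x,0)=u_0(x),\quad\ve(x,0)=v_0(x), & x\in\Omega .
  \end{array}\right.
\end{equation}
The following standard fact is proved in the appendix.

\begin{lem}\label{ex}
  For each $\eps\in(0,1)$, the problem (\ref{0eps}) has a classical solution with
  $\ue,\ve\in C^0(\bO\times[0,\infty))\cap C^{2,1}(\bO\times(0,\infty))$ and
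  \begin{equation}\label{basic}
    \ue\ge0,\qquad 0\le\ve\le M:=\|v_0\|_{L^\infty(\Omega)},\qquad
    \io\ue(\cdot,t)=m:=\io u_0\quad\mbox{for all }t\ge0 .
  \end{equation}
\end{lem}

We abbreviate
\[
  \we:=\ln(\ue+1),\qquad \he:=\ue f(\ve),\qquad
  B_\eps:=\frac{\ue}{\ue+1}S_\eps(x,\ue,\ve),\qquad \be:=B_\eps\nabla\ve ,
\]
as well as $L:=S_0(M)$ and $c_f:=1+\max_{[0,M]}f$. From (\ref{S}), (\ref{basic}) and
$\ue=e^{\we}-1$ we obtain
\begin{equation}\label{triv}
  |B_\eps|\le L,\qquad 0\le\he\le c_f\ue,\qquad \we\ge0,\qquad
  \io\Big(\we+\frac12\we^2\Big)\le m .
\end{equation}
The first equation in (\ref{0eps}) says that
$u_{\eps t}=\nabla\cdot\big((\ue+1)(\nabla\we-\be)\big)$, with zero normal flux on $\pO$.
Testing it by $\frac{\psi}{\ue+1}$, and the second equation by $\psi$, gives
\begin{align}
  \io w_{\eps t}\psi&=\io(\nabla\we-\be)\cdot(\psi\nabla\we-\nabla\psi),\label{W}\\
  \io v_{\eps t}\psi&=-\io\nabla\ve\cdot\nabla\psi-\io\he\psi\label{V}
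\end{align}
for all $t>0$ and $\psi\in W^{1,2}(\Omega)$. Whenever we integrate these identities in time,
we first do so over $(\tau,T)$ and then let $\tau\searrow0$, using the continuity of $\ue$
and $\ve$ at $t=0$.

\section{A weighted estimate for $\ln(\ue+1)$}

The next lemma contains all further a priori information that we need.

\begin{lem}\label{est}
  There is $C>0$ such that
  \begin{equation}\label{E}
    \iio\Big\{|\nabla\ve|^2+|\nabla\we|^2+\we\he\Big\}\le C
    \qquad\mbox{for all }\eps\in(0,1).
  \end{equation}
\end{lem}
\proof
Since $\he\ve\ge0$, the choice $\psi=\ve$ in (\ref{V}) yields
$\iio|\nabla\ve|^2\le\frac12\io v_0^2$.

Now let $a_\eps:=M+1-\ve$, so that $1\le a_\eps\le M+1$. We take $\psi=a_\eps$ in (\ref{W})
and $\psi=\we$ in (\ref{V}) and subtract. Using $|\be|\le L|\nabla\ve|$ and Young's
inequality, with $c_1:=(M+1)L+2$ and $c_2:=\frac12c_1^2+L$ we find that
\begin{align*}
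  \frac{d}{dt}\io a_\eps\we
  &=\io\Big\{(\nabla\we-\be)\cdot(a_\eps\nabla\we+\nabla\ve)
     +\nabla\ve\cdot\nabla\we+\we\he\Big\}\\
  &\ge\io\Big\{|\nabla\we|^2-c_1|\nabla\we|\,|\nabla\ve|-L|\nabla\ve|^2+\we\he\Big\}\\
  &\ge\io\Big\{\frac12|\nabla\we|^2+\we\he\Big\}-c_2\io|\nabla\ve|^2
  \qquad\mbox{for all }t>0 .
\end{align*}
As $0\le\io a_\eps\we\le(M+1)m$ by (\ref{triv}), integration in time shows that
\[
  \iio\Big\{\frac12|\nabla\we|^2+\we\he\Big\}\le(M+1)m+\frac{c_2}{2}\io v_0^2 ,
\]
and (\ref{E}) follows.
\qed

\section{Passing to the limit}

We use the Aubin--Lions lemma in the form of \cite[Corollary~4]{Si}: If
$X_0\hookrightarrow X_1\hookrightarrow Y$ are Banach spaces and the first embedding is
compact, then a family that is bounded in $L^2((0,T);X_0)$, with time derivatives bounded in
$L^1((0,T);Y)$, is relatively compact in $L^2((0,T);X_1)$.

\begin{lem}\label{comp}
  There are nonnegative functions $u$ and $v$ and a sequence $\eps_j\searrow0$ such that,
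  with $w:=\ln(u+1)$, for all $T>0$ we have
  \begin{alignat}{2}
    &\ue\to u,\quad\ve\to v&\qquad&\mbox{a.e.~in }\Omega\times(0,\infty),\label{c1}\\
    &\we\rightharpoonup w,\quad\ve\rightharpoonup v
       &&\mbox{in }L^2((0,T);W^{1,2}(\Omega)),\label{c2}\\
    &\he\to uf(v)&&\mbox{in }L^1(Q_T)\label{c3}
  \end{alignat}
  as $\eps=\eps_j\searrow0$.
\end{lem}
\proof
By (\ref{basic}), (\ref{triv}) and (\ref{E}), both $(\we)$ and $(\ve)$ are bounded in
$L^2((0,T);W^{1,2}(\Omega))$. With $Y:=(C^1(\bO))^\star$, the identities (\ref{W}) and
(\ref{V}) give
\[
  \|w_{\eps t}\|_Y+\|v_{\eps t}\|_Y
  \le\io\Big\{\big(|\nabla\we|+L|\nabla\ve|\big)\big(|\nabla\we|+1\big)+|\nabla\ve|\Big\}+c_fm ,
\]
and the right-hand side is bounded in $L^1((0,T))$ by (\ref{E}). Thus both families are
relatively compact in $L^2(Q_T)$ for each $T>0$. Along a diagonal sequence, $\we$ and $\ve$
therefore converge a.e.~and in the sense of (\ref{c2}) to nonnegative limits $w$ and $v$.
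Setting $u:=e^w-1$ we obtain (\ref{c1}).

In particular, $\he\to uf(v)$ a.e. Where $\he>k>0$ we have $\we>\ln(1+k/c_f)$ by
(\ref{triv}), so that (\ref{E}) implies
\[
  \sup_{\eps\in(0,1)}\iint_{\{\he>k\}}\he\le\frac{C}{\ln(1+k/c_f)}\to0
  \qquad\mbox{as }k\to\infty .
\]
Hence $(\he)$ is uniformly integrable over $Q_T$, and Vitali's theorem yields (\ref{c3}).
\qed

Because the signals are uniformly bounded, (\ref{c3}) is already enough to make their
gradients converge.

\begin{lem}\label{grad}
  Let $b:=\frac{u}{u+1}S(x,u,v)\nabla v$. Then for all $T>0$,
  \begin{equation}\label{c4}
    \nabla\ve\to\nabla v\quad\mbox{and}\quad\be\to b\qquad\mbox{in }L^2(Q_T)
    \qquad\mbox{as }\eps=\eps_j\searrow0 .
  \end{equation}
\end{lem}
\proof
The function $z:=\ve-v_{\eps'}$ satisfies $z(\cdot,0)=0$ and $|z|\le M$. Subtracting the
identities (\ref{V}) for $\eps$ and $\eps'$, both with $\psi=z$, we see that
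\[
  \frac12\io z^2(\cdot,T)+\int_0^T\!\!\io|\nabla z|^2
  =-\int_0^T\!\!\io(\he-h_{\eps'})z\le M\|\he-h_{\eps'}\|_{L^1(Q_T)} .
\]
By (\ref{c3}), $(\nabla v_{\eps_j})$ is thus a Cauchy sequence in $L^2(Q_T)$, and by
(\ref{c2}) its limit is $\nabla v$.

Dini's theorem shows that $\chi_\eps\to1$ locally uniformly, so (\ref{c1}) implies
$B_\eps\to B:=\frac{u}{u+1}S(x,u,v)$ a.e. In
\[
  |\be-b|\le L|\nabla\ve-\nabla v|+|B_\eps-B|\,|\nabla v|
\]
the last term is dominated by $2L|\nabla v|$, and therefore both terms on the right tend to
zero in $L^2(Q_T)$.
\qed

\section{Solution properties of the limit. Proof of Theorem \ref{main}}

\noindent{\sc Proof} of Theorem \ref{main}.\quad
Let $u$, $v$, $w$ and $(\eps_j)$ be as in Lemma~\ref{comp}. The asserted approximation
property is (\ref{c1}), and it remains to check Definition~\ref{def}.

By (\ref{basic}), (\ref{c1}) and Fatou's lemma, we have $0\le v\le M$ a.e.~and
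$\io u(\cdot,t)\le m$ for a.e.~$t>0$. By (\ref{c2}), $v$ and $w$ belong to
$L^2_{loc}([0,\infty);W^{1,2}(\Omega))$. This gives the required regularity and (i).

For $\varphi$ as in (ii), we take $\psi=\varphi(\cdot,t)$ in (\ref{V}) and integrate by parts
in time to get
\[
  \iio\ve\varphi_t+\io v_0\varphi(\cdot,0)=\iio\nabla\ve\cdot\nabla\varphi+\iio\he\varphi .
\]
Now (\ref{c2}) and (\ref{c3}) yield (\ref{dv}).

For nonnegative $\varphi\in C_0^\infty(\bO\times[0,\infty))$, the same choice in (\ref{W})
gives
\begin{align*}
  -\iio\we\varphi_t-\io\ln(u_0+1)\varphi(\cdot,0)
  ={}&\iio\varphi|\nabla\we|^2\\
  &-\iio\nabla\we\cdot(\varphi\be+\nabla\varphi)+\iio\be\cdot\nabla\varphi .
\end{align*}
Here $\we$ and $\nabla\we$ converge weakly in $L^2(Q_T)$ for all $T>0$ by (\ref{c2}), and
$\be$ converges strongly by (\ref{c4}). So every term passes to the limit, except possibly
the first one on the right. For this term, weak convergence of $\sqrt\varphi\,\nabla\we$
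ensures that
\[
  \liminf_{\eps=\eps_j\searrow0}\iio\varphi|\nabla\we|^2\ge\iio\varphi|\nabla w|^2 .
\]
This proves (\ref{dw}), and hence (iii) with $\phi(s)=\ln(s+1)$.
\qed

\section{Appendix}

We derive Lemma~\ref{ex} from the following standard facts on the linear heat equation. Fix
$T>0$, let $q:=2n$, and write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$. The Neumann heat
semigroup is contractive on $C^0(\bO)$, and by \cite[Lemma~1.3]{W10} and
\cite[Lemma~2.1]{Cao} there is $c>0$ such that for $0<t\le T$,
\begin{equation}\label{sg}
  \|\nabla e^{t\Delta}z\|_q\le c\|\nabla z\|_q,\qquad
  \|\nabla e^{t\Delta}z\|_q\le ct^{-\frac12}\|z\|_q,\qquad
  \|e^{t\Delta}\nabla\cdot F\|_\infty\le ct^{-\frac34}\|F\|_q ,
\end{equation}
where $e^{t\Delta}\nabla\cdot$ is extended by continuity from $C_0^\infty(\Omega;\R^n)$ to
$L^q(\Omega;\R^n)$.

Call a function {\em H\"older} if it is H\"older continuous on $\bO\times[\tau,T]$ for every
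$\tau\in(0,T)$. Given $z_0\in C^0(\bO)$, $F\in L^\infty((0,T);L^q(\Omega;\R^n))$ and
$g\in L^\infty(Q_T)$, the function
\[
  z(t)=e^{t\Delta}z_0-\int_0^te^{(t-s)\Delta}\big(\nabla\cdot F(s)+g(s)\big)\,ds
\]
is continuous on $\bO\times[0,T]$ and H\"older. It is the unique weak solution of
\[
  z_t=\nabla\cdot(\nabla z-F)-g,\qquad(\nabla z-F)\cdot\nu|_{\pO}=0,\qquad z(0)=z_0
\]
with $z\in L^2((0,T);W^{1,2}(\Omega))$ and $z_t\in L^2((0,T);(W^{1,2}(\Omega))^\star)$.
Moreover, Schauder theory (\cite[Chapters~III and~IV]{LSU}, \cite{Lie}) asserts:
\begin{itemize}
\item[(a)] If $F=0$ and $g$ is H\"older, then $z_t$, $\nabla z$ and $D^2z$ are H\"older, and
  $z$ is a classical solution.
\item[(b)] If $g=0$ and $F$ is H\"older, then $\nabla z$ is H\"older.
\end{itemize}

\noindent{\sc Proof} of Lemma \ref{ex}.\quad
We fix $\eps$, omit it from the notation for the solution, and choose $K\ge\|u_0\|_\infty$
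with $\chi_\eps(K)=0$. For $y\in\R^2$ let $(\hat y_1,\hat y_2)$ be the point of
$[0,K]\times[0,M]$ nearest to $y$, and put
\[
  G(x,y):=\hat y_1S_\eps(x,\hat y_1,\hat y_2),\qquad g(y):=\hat y_1f(\hat y_2).
\]
Both functions are bounded and globally Lipschitz continuous.

{\em Existence.} On $X:=C^0(\bO\times[0,T];\R^2)$ define $\Phi(y):=(u,v)$ by
\begin{align*}
  v(t)&:=e^{t\Delta}v_0-\int_0^te^{(t-s)\Delta}g(y(s))\,ds,\\
  u(t)&:=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\nabla\cdot\big(G(\cdot,y(s))\nabla v(s)\big)\,ds .
\end{align*}
We use the norm $\|y\|_X:=\max_{t\in[0,T]}e^{-\lambda t}\|y(t)\|_\infty$ with $\lambda\ge1$,
and let $c$ denote constants independent of $\lambda$ and of the arguments of $\Phi$. As $g$
is bounded, (\ref{sg}) gives $\|\nabla v(t)\|_q\le c$. Let
$\Phi(\tilde y)=(\tilde u,\tilde v)$ and $d:=\|y-\tilde y\|_X$. Since
$\int_0^t(t-s)^{-\theta}e^{\lambda s}ds\le\Gamma(1-\theta)\lambda^{\theta-1}e^{\lambda t}$
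for $\theta\in[0,1)$, (\ref{sg}) successively yields
\begin{align*}
  \|(v-\tilde v)(t)\|_\infty+\|\nabla(v-\tilde v)(t)\|_q&\le c\lambda^{-\frac12}e^{\lambda t}d,\\
  \big\|\big(G(\cdot,y)\nabla v-G(\cdot,\tilde y)\nabla\tilde v\big)(t)\big\|_q&\le ce^{\lambda t}d,\\
  \|(u-\tilde u)(t)\|_\infty&\le c\lambda^{-\frac14}e^{\lambda t}d .
\end{align*}
For large $\lambda$, $\Phi$ is therefore a contraction and has a unique fixed point $(u,v)$.
By uniqueness, the fixed points for different $T$ define one pair on $\bO\times[0,\infty)$.

{\em Bounds.} Let $(\hat u,\hat v)$ be the truncation of $(u,v)$ defined above. Where
$u\ne\hat u$ we have $\hat u\in\{0,K\}$ and thus $G(x,u,v)=0$. Furthermore
$g(u,v)(v-\hat v)\ge0$, because $f\ge0$ and $f(0)=0$. Testing the two equations by $u-\hat u$
and $v-\hat v$, respectively, hence shows that $\io(u-\hat u)^2$ and $\io(v-\hat v)^2$ are
nonincreasing. Both vanish initially, so $0\le u\le K$ and $0\le v\le M$. Thus $(u,v)$ solves
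(\ref{0eps}) weakly, and testing the first equation by $1$ completes the proof of
(\ref{basic}).

{\em Regularity.} Since $u$ and $v$ are H\"older, so is $uf(v)$, and (a) applies to $v$.
Therefore $F:=uS_\eps(x,u,v)\nabla v$ is H\"older, and by (b) so is $\nabla u$. As
$S_\eps\in C^2$, it follows that $\nabla\cdot F$ is H\"older. Since $F$ vanishes near $\pO$,
we may now regard $\nabla\cdot F$ as a source term and apply (a) to $u$, starting from any
positive time. Hence $(u,v)$ is a classical solution.
\qed

\end{document}
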